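\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amssymb,amsmath,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{cor}[te]{Corollary}
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{cla}{Claim}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm}}
\def\o{\omega}
\def\s{\sigma}
\def\t{\tau}
\def\P{\mathbb P}
\def\S{\mathbb S}
\def\H{\mathbb H}
\def\U{\mathbb U}
\def\D{{\mathcal D}}
\def\K{{\mathcal K}}
\def\T{{\mathcal T}}
\def\cc{{\mathfrak c}}
\def\la{\langle}
\def\ra{\rangle}
\def\rs{\!\upharpoonright\!}
\def\ro{\mathop{\rm ro}\nolimits}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large \bf COPIES OF BINARY ULTRAHOMOGENEOUS STRUCTURES:\\ LOCALIZATION AND SACKS REALS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $X$ be a countable indivisible ultrahomogeneous structure in a finite binary language, $\P(X)$ the poset of its copies, and $m$ the number of orbits of a point stabilizer which contain a copy of $X$. We prove that $\P(X)$ is proper and has the $m$-localization property. If $m=1$, as for all Henson graphs, it is equivalent to a $\s$-closed forcing. For structures with free amalgamation, the random poset and the bounded integer Urysohn spaces we obtain the 2-localization property, whatever $m$ is. Under free amalgamation we also determine exactly when $\P(X)$ adds a Sacks real. The restriction on the arity is essential: the poset of copies of the random $k$-uniform hypergraph, $k\geq 3$, collapses the continuum to $\o$.
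\end{abstract}

\section{Introduction}\label{S1}
For a relational structure $X$, let $\P(X)$ be the set of {\it copies} of $X$, that is, the ranges of its self-embeddings, ordered by inclusion. This poset is forcing equivalent to the inverse of the right Green's pre-order on the self-embedding monoid of $X$. If $X$ is {\it indivisible} (some piece of every finite partition contains a copy), it is also equivalent to the quotient of the power set of $X$ by the ideal of sets containing no copy; see \cite{Ktow,KT2}. Mutually embeddable structures have forcing equivalent posets of copies \cite{Kdif}, so each result below holds for all structures mutually embeddable with the one considered.

A forcing has the {\it $n$-localization property} \cite{NR} iff every function $\o\to\o$ in its generic extensions is a branch of a ground model subtree of ${}^{<\o}\o$ in which each node has at most $n$ immediate successors. For every $n$ this implies the Sacks property. The Sacks forcing $\S$ has the 2-localization property.

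Posets of copies of ultrahomogeneous structures have so far been analysed by methods specific to each structure. Kurili\'c and Todor\v cevi\'c treated the rational line \cite{KT0}, and the ultrahomogeneous tournaments together with some related digraphs \cite{KT3}. The results closest to ours concern the Rado graph $R$ and the Henson graphs $\H_n$, $n\geq 3$ (the universal ultrahomogeneous $K_n$-free graphs).

\begin{te}\label{old}
{\rm (a) (Kurili\'c and Todor\v cevi\'c \cite{KT1,KT2})} $\P(R)$ has the 2-localization property. It is forcing equivalent to an iteration $\P\ast\pi$, where $\P$ adds a generic real and $\pi$ is forced to be $\o$-distributive.

{\rm (b) (Guzm\'an and Todor\v cevi\'c \cite{GT})} One can take $\P=\S$, and $\pi$ is not equivalent to a $\s$-closed forcing. The poset $\P(\H_3)$ is equivalent to a $\s$-closed forcing.
\end{te}

We extend the localization theorem to a whole class of structures. An {\it orbit over} a finite set $H\subset X$ is an orbit of the group of automorphisms fixing $H$ pointwise, and a set is {\it large} iff it contains a copy of $X$. An indivisible ultrahomogeneous structure has a transitive automorphism group, so the number $m(X)$ of large orbits over a point does not depend on the point. We call the large orbits {\it independent} iff for all finite $H,N\subset X$ and every assignment of large orbits over $H$ to the points of $N$, some embedding $N\to X$ sends each point into its assigned orbit. Let $\U_d$, $d\geq2$, be the countable universal ultrahomogeneous metric space with non-zero distances $1,\dots,d$. Our main result is the following.

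\begin{te}\label{main}
Let $X$ be a countably infinite indivisible ultrahomogeneous structure in a finite relational language of arity at most two, and let $m=m(X)$.
\begin{itemize}\itemsep=-0.5mm
\item[\rm (a)] $\P(X)$ is proper and has the $m$-localization property. It is equivalent to an iteration $\P\ast\pi$, where the extension by $\P$ is generated by one real and $\pi$ is forced to be $\o$-distributive.
\item[\rm (b)] If $m=1$, then $\P(X)$ is equivalent to an atomless $\s$-closed forcing. If $m>1$, it adds a real.
\item[\rm (c)] If $X$ has free amalgamation, or is the random poset, or is $\U_d$, then $\P(X)$ has the 2-localization property, and any two new reals generate the same extension of the ground model.
\item[\rm (d)] Suppose that $X$ has free amalgamation and $m>1$. If the large orbits are independent, one can take $\P=\S$ in {\rm (a)}. Otherwise $\P(X)$ adds no Sacks real.
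\end{itemize}
\end{te}

We have $m(R)=2$, and the large orbits of $R$ are independent. Thus (a) contains the main theorem of \cite{KT2}, and (d) contains the decomposition from \cite{GT}. The Henson graphs are indivisible \cite{KR,ES}, and $m(\H_n)=1$ because the neighbourhood of a vertex is $K_{n-1}$-free. By \cite{LW}, up to complementation, the countably infinite ultrahomogeneous graphs other than $R$ and $\H_n$ are disjoint unions of cliques of equal size, whose posets of copies are equivalent to $\s$-closed ones \cite{Kemb}. So (b) completes the picture for graphs.

\begin{cor}
For every $n\geq 3$, the poset $\P(\H_n)$ is equivalent to a $\s$-closed forcing. The same holds for every countably infinite ultrahomogeneous graph except $R$.
\end{cor}

The second case of (d) occurs for the generic oriented graph without directed triangles, so (c) cannot be obtained from a Sacks decomposition. Neither assumption on the language can be dropped.

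\begin{te}\label{collapse}
Let $X$ be the random $k$-uniform hypergraph, where $k\geq 3$, or the random complete graph with $\aleph_0$ edge colours. Then $\P(X)$ is forcing equivalent to ${\rm Col}(\o,\cc)$.
\end{te}

We do not know whether $m$ can always be replaced by 2 in Theorem \ref{main}(a). We also do not generalize the result of \cite{GT} that $\pi$ is not equivalent to a $\s$-closed forcing.

\section{Preliminaries}\label{S2}
Until the Appendix, $X$ and $m$ are as in Theorem \ref{main}. Subsets carry the induced structure, and $\K$ is the class of structures embeddable in $X$. For distinct points $x,y$ of a member of $\K$, the {\it colour} $c(x,y)$ is the isomorphism type of the ordered pair. There are finitely many colours. Since all singletons are isomorphic and the language is binary, {\it an injection between members of $\K$ is an embedding iff it preserves colours}.

The next fact is standard Fra\"{\i}ss\'e theory (see \cite{Ho}); part (c) follows from the amalgamation of finite structures by compactness.

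\begin{fac}\label{fr}
\begin{itemize}\itemsep=-0.5mm
\item[\rm (a)] A countable structure is in $\K$ iff all its finite substructures are.
\item[\rm (b)] If $Y\in\K$, $F\subset Y$ is finite and $A\in\P(X)$, then every embedding $F\to A$ extends to an embedding $Y\to A$. If $Y\cong X$, the extension can be chosen onto.
\item[\rm (c)] If $Y,Z\in\K$, then every embedding of a subset of $Y$ into $Z$ extends to an embedding of $Y$ into some $Z'\in\K$ with $Z\subset Z'$.
\end{itemize}
\end{fac}

An embedding is {\it over} $F$ iff it is the identity on $F$. The structure $X$ has {\it free amalgamation} iff there is a colour $0$ with the following property: whenever $Y,Z\in\K$ agree on $Y\cap Z$, putting $c(y,z)=c(z,y)=0$ for $y\in Y\setminus Z$ and $z\in Z\setminus Y$ makes $Y\cup Z$ a member of $\K$.

A {\it type} over a finite set $H$ is a function $p$ from $H$ to the colours. The points of a set $Z$ {\it realizing} $p$ form the set
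$$
Z(p)=\{z\in Z\setminus H:\forall h\in H\;\;c(h,z)=p(h)\}.
$$
If $p=\{\la v,s\ra\}$, we write $Z(v,s)$. For $H\subset X$, the non-empty sets $X(p)$ are the orbits over $H$ outside $H$. Let $T(H)$ be the set of {\it large types} over $H$, those for which $X(p)$ is large. Let $S$ be the set of colours $s$ such that $X(v,s)$ is large; so $|S|=m$.

By indivisibility the non-large sets form an ideal, and $\P(X)$ is atomless (see \cite[Section 5]{Ktow}). Since $\P(X)$ is dense among the large subsets of $X$, we use all of these as forcing conditions. A generic filter $G$ determines the real $r\in{}^XS$ given by $X(v,r(v))\in G$. The following is immediate from indivisibility and Fact \ref{fr}(b).

\begin{fac}\label{types}
Let $H\subset F$ be finite subsets of $X$.
\begin{itemize}\itemsep=-0.5mm
\item[\rm (a)] If $H\subset A\in\P(X)$, then $A(p)$ is large iff $p\in T(H)$.
\item[\rm (b)] Restriction maps $T(F)$ onto $T(H)$. If $|F\setminus H|=1$, it is at most $m$-to-one.
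\item[\rm (c)] Every condition $Z$ forces $Z(r\rs H)\in G$, and every large $Z(p)$ forces $p\subset r$.
\end{itemize}
\end{fac}

For $A,B\in\P(X)$ and finite $H$, we write $B\leq_H A$ iff $H\subset B\subset A$.

\section{The $m$-localization property}\label{S3}
Here we prove Theorem \ref{main}(a) and (b). For the Rado graph, Lemma \ref{dense} below is proved in \cite[Section 4]{KT1}, by finding a copy below which the ``extendible'' copies are dense. Our first lemma is a general form of that idea, obtained from amalgamation alone.

\begin{lem}\label{key}
Let $H\subset F$ be finite subsets of $A\in\P(X)$, let $q\in T(F)$ and $p=q\rs H$. There is a copy $A^*\subset A(q)$ such that for each embedding $g:A\to A^*$, some embedding $e:A\to A$ over $H$ agrees with $g$ on $A(p)$.

In particular, for each large $C\subset A^*$ there is $B\leq_H A$ with $B(p)\subset C$.
\end{lem}
\dok
Take a copy $D\subset A(q)$. For an embedding $h:H\to D$, let $D_h=D(p\circ h^{-1})$ and consider the map
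$$
h^{-1}\cup{\rm id}_{D_h}:h[H]\cup D_h\to A.
$$
It is injective, because $D\cap H=\emptyset$. It preserves colours, because $c(h(x),y)=p(x)=c(x,y)$ for $x\in H$ and $y\in D_h$. So it is an embedding. There are countably many $h$, so Fact \ref{fr}(a) and (c) give one structure $Z\in\K$ containing $A$, and embeddings $\varphi_h:D\to Z$ extending these maps. Let $j:Z\to A$ be an embedding over $F$, and put $A^*=j[D]\subset A(q)$.

Given $g:A\to A^*$, define $g'=j^{-1}\circ g:A\to D$, $h=g'\rs H$ and $e=j\circ\varphi_h\circ g'$. For $x\in H$ we have $e(x)=j(x)=x$. If $a\in A(p)$, then $g'(a)\in D_h$, so $e(a)=j(g'(a))=g(a)$.

For the last statement choose $g$ with range in $C$, and let $B=e[A]$. Then $B(p)=e[A(p)]\subset C$.
\kdok

\begin{lem}\label{dense}
If $H$ is a finite subset of $A\in\P(X)$ and $\D$ is open and dense below $A$, then there is $B\leq_H A$ such that $B(p)\in\D$ for all $p\in T(H)$.
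\end{lem}
\dok
For a single $p$, apply Lemma \ref{key} with $F=H$ and $C\in\D$. Treat the finitely many $p$ in turn. As $\D$ is open, later steps preserve the earlier ones.
\kdok

Let $Y=\{y_i:i\in\o\}\in\K$ have a distinguished substructure isomorphic to $X$; unless stated otherwise, $Y\cong X$ and this substructure is $Y$ itself. A {\it fusion along $Y$} consists of an embedding $f:Y\to X$ and copies $A_n$ such that
$$
A_{n+1}\leq_{H_{n+1}}A_n,\quad\mbox{where }H_n=\{f(y_i):i<n\}.
$$
Fusions are built by recursion: given $H_n\subset A_n$, Fact \ref{fr}(b) provides $f(y_n)\in A_n$, and then any $A_{n+1}\leq_{H_{n+1}}A_n$ may be chosen. The $f$-image of the distinguished substructure is the {\it limit} of the fusion. It is a copy contained in every $A_n$.

\begin{lem}\label{fusion}
Let $H$ be a finite subset of $A\in\P(X)$, and let $\D_n$, $n\in\o$, be open and dense below $A$. There are $B\leq_H A$ and finite sets $F_n$, with $H\subset F_n\subset B$, such that $B(q)\in\D_n$ for all $q\in T(F_n)$.
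\end{lem}
\dok
Build a fusion along $Y=A$, enumerated with $H$ first. Take $f$ to be the identity on $H$, and $A_i=A$ for $i\leq|H|$. At stage $|H|+n+1$ apply Lemma \ref{dense} to $\D_n$, and put $F_n=H_{|H|+n+1}$. Let $B$ be the limit.
\kdok

Let $A\Vdash\t:\o\to\o$ and $B\leq_H A$. We say that $B$ {\it separates} $p,p'\in T(H)$ iff, for some $l$, the conditions $B(p)$ and $B(p')$ decide $\t\rs l$ differently. In that case every $B'\leq_H B$ separates them as well.

\begin{te}\label{mloc}
$\P(X)$ has the $m$-localization property.
\end{te}
\dok
Let $A\in\P(X)$ force $\t:\o\to\o$. We construct a fusion with $A_0=A$, integers $0=l_0<l_1<\cdots$, and sequences $\s_p\in{}^{l_n}\o$ for $p\in T(H_n)$, such that
\begin{itemize}\itemsep=-0.5mm
\item[(i)] $A_n(p)\Vdash\t\rs l_n=\s_p$;
\item[(ii)] if some $B\leq_{H_n}A_n$ separates $p,p'\in T(H_n)$, then $\s_p\neq\s_{p'}$.
\end{itemize}
Stage $0$ is trivial. At stage $n>0$, after choosing $H_n$, go through the pairs from $T(H_n)$. Whenever some $\leq_{H_n}$-smaller copy separates the current pair, pass to that copy. Then choose $l_n>l_{n-1}$ beyond all lengths witnessing these separations, and obtain (i) from Lemma \ref{dense}. A pair which could not be separated at its turn cannot be separated later, so (ii) holds. By (i), $p\subset q$ implies $\s_p\subset\s_q$.

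\begin{cla}
Let $p,p'\in T(H_n)$ and $\s_p=\s_{p'}$. For each $q'\in T(H_{n+1})$ extending $p'$, there is $q\in T(H_{n+1})$ extending $p$ such that $\s_q=\s_{q'}$.
\end{cla}
\dok
Lemma \ref{key} gives $B\leq_{H_n}A_{n+1}$ with $B(p')\subset A_{n+1}(q')$. The large subsets of the sets $A_{n+1}(q)$, $q\in T(H_{n+1})$, form an open set dense below $B$. So, by Lemma \ref{dense}, there is $B'\leq_{H_n}B$ with $B'(p)\subset A_{n+1}(q)$ for one such $q$, which necessarily extends $p$. If $\s_q\neq\s_{q'}$, then $B'$ separates $p$ and $p'$, contrary to (ii).
\kdok

Let $\T$ be the tree of initial segments of the sequences $\s_p$. Take $\rho\in\T$ with $l_n\leq|\rho|<l_{n+1}$, and $p\in T(H_n)$ with $\s_p\subset\rho$. Each immediate successor of $\rho$ is an initial segment of some $\s_{q'}$, where $q'\in T(H_{n+1})$ and $\s_{q'\upharpoonright H_n}=\s_p$. By the claim we may assume $q'\supset p$, which leaves at most $m$ possibilities. Finally, by (i) and Fact \ref{types}(c), the limit of the fusion forces that $\t$ is a branch of $\T$.
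\kdok

\noindent{\bf Proof of Theorem \ref{main}(a).}
Let $M$ be a countable elementary submodel of a sufficiently large $H(\theta)$, containing $X$ and a copy $A$. List the open dense sets in $M$ as $\D_1,\D_2,\dots$. Build a fusion below $A$ with $A_n(p)\in\D_n$ for $p\in T(H_n)$, making each choice in $M$. The finite set $\{A_n(p):p\in T(H_n)\}\subset\D_n\cap M$ is predense below the limit. So the limit is $M$-generic, and $\P(X)$ is proper.

Let $\t$ name an $\o$-sequence of ordinals. By Lemma \ref{fusion}, densely many copies $B$ have finite subsets $F_n$ such that each $B(q)$, $q\in T(F_n)$, decides $\t(n)$. Such a $B$ forces $\t\in V[r]$. Hence we can let $\P$ be the complete subalgebra of $\ro\P(X)$ generated by the values $\|r(v)=s\|$, and $\pi$ the quotient. The remaining assertion is Theorem \ref{mloc}.
\kdok

\noindent{\bf Proof of Theorem \ref{main}(b).}
If $m>1$, a copy $A$ does not decide $r(v)$ for $v\in A$. Thus $r$ is forced to be new.

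Let $m=1$. In the descending game on a complete Boolean algebra, two players alternately choose the terms of a decreasing $\o$-sequence of non-zero elements, and the second player wins iff the sequence has a non-zero lower bound. By Veli\v ckovi\'c \cite{Ve}, an atomless complete Boolean algebra of density at most $\cc$ in which the second player has a winning strategy has a $\s$-closed dense subset. So it suffices to find such a strategy in $\ro\P(X)$.

The second player builds a fusion on the side; let $p_n$ be the only element of $T(H_n)$. She takes a copy $A_0$ below the opening move. Given $A_n$, she chooses $H_{n+1}$ and plays the copy $A_n^*\subset A_n(p_{n+1})$ given by Lemma \ref{key} for $H=F=H_{n+1}$. After the reply $b_{n+1}$, she takes a copy $C\subset A_n^*$ below $b_{n+1}$, and $A_{n+1}\leq_{H_{n+1}}A_n$ with $A_{n+1}(p_{n+1})\subset C$. Her next move is contained in $A_{n+1}(p_{n+2})\subset C$, so it is legal. The limit forces every $A_n(p_n)$ into $G$, and is therefore a lower bound of the play.
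\kdok

\section{The 2-localization property}\label{S4}
We derive Theorem \ref{main}(c) from two combinatorial conditions. Let $H\subset F\subset X$ be finite, and let $p,p'\in T(H)$ be distinct. Extensions $q\supset p$ and $q'\supset p'$ in $T(F)$ are {\it coupled} iff some embedding $X\to X$ over $H$ maps $X(p)$ into $X(q)$ and $X(p')$ into $X(q')$.
\begin{itemize}\itemsep=-0.5mm
\item[(C1)] For all such $H,F,p,p'$, any two extensions of $p$ in $T(F)$ are joined by a finite sequence of types, alternately extending $p$ and $p'$, whose consecutive terms are coupled.
\item[(C2)] For each $v\in X$ and distinct $s,t\in S$, there is a one-point extension $X\cup\{w\}\in\K$ such that $c(w,\cdot)$ takes only two values on $X$, one of them throughout $X(v,s)$ and the other throughout $X(v,t)$.
\end{itemize}

\begin{lem}\label{sep}
Assume {\rm (C1)}. If $A\in\P(X)$ forces $\t\in{}^\o\o\setminus V$ and $H\subset A$ is finite, then any two distinct $p,p'\in T(H)$ are separated by some $B'\leq_H A$.
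\end{lem}
\dok
By Lemma \ref{fusion}, take $B\leq_H A$ and sets $F_n$ such that $B(q)\Vdash\t\rs n=\s^n_q$ for $q\in T(F_n)$. Since $B(p)$ forces $\t\notin V$, for some $n$ the value $\s^n_q$ is not constant on the extensions $q$ of $p$. By (C1), there are coupled $q\supset p$ and $q'\supset p'$ in $T(F_n)$ with $\s^n_q\neq\s^n_{q'}$. Compose an embedding witnessing the coupling with an isomorphism $X\to B$ over $F_n$. The range $B'$ of the composition is as required.
\kdok

\begin{te}\label{two}
If {\rm (C1)} and {\rm (C2)} hold, then $\P(X)$ has the 2-localization property, and it forces $V[\t]=V[r]$ for every new real $\t$.
\end{te}
\dok
Ground model reals are trivially localized, so let $A\Vdash\t\in{}^\o\o\setminus V$.

\vspace{1mm}
\noindent{\bf Strategy.} As in \cite{KT2}, we split the values of $\t$ before inserting the vertex which records the splitting. Here the splitting is done, two ways at a time, by auxiliary points which are left out of the final copy.

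\vspace{1mm}
\noindent{\bf Construction.} By Fact \ref{fr}, amalgamate over $X$ the extensions given by (C2), one for each triple $v,s,t$. We obtain $Y\in\K$ consisting of $X$ and points $w_{v,s,t}\notin X$, not necessarily distinct. Enumerate $Y=\{y_i:i\in\o\}$ so that each $v\in X$ comes after the finitely many points $w_{v,s,t}$.

\begin{cla}
A type $p$ over $\{y_i:i<n\}$ has at most two extensions $q$ over $\{y_i:i\leq n\}$ for which $X(q)$ is large.
\end{cla}
\dok
If $y_n\notin X$, then $c(y_n,\cdot)$ takes only two values on $X$. Let $y_n=v\in X$. Two different such extensions would have different values $s,t\in S$ at $v$. By (C2) they would also differ at $w_{v,s,t}$, which belongs to the domain of $p$. So in this case there is at most one.
\kdok

Let $X=\{x_n:n\in\o\}$. Using Lemmas \ref{sep} and \ref{dense}, build a fusion along $Y$ with $A_0=A$, and integers $0=l_0<l_1<\cdots$, such that for $p\in T(H_n)$:
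\begin{itemize}\itemsep=-0.5mm
\item[(i)] $A_n(p)\Vdash\t\rs l_n=\s_p$, where the sequences $\s_p$, $p\in T(H_n)$, are distinct;
\item[(ii)] $A_n(p)$ decides $r(x_i)$ for all $i<n$.
\end{itemize}
Let $B=f[X]$, and let $\T$ consist of the initial segments of those $\s_p$ for which $B(p)$ is large. For $p\in T(H_n)$ and $q\in T(H_{n+1})$, (i) shows that $\s_p\subset\s_q$ iff $p\subset q$. So $\T$ is binary by the claim. By Fact \ref{types}(c), $B$ forces that $\t\rs l_n=\s_{r\upharpoonright H_n}\in\T$ for all $n$.

By (i), this equality determines $r\rs H_n$ from $\t$, and then (ii) determines $r$. Thus $B\Vdash r\in V[\t]$. We saw in Section \ref{S3} that $\t\in V[r]$.
\kdok

The next lemma completes the proof of Theorem \ref{main}(c). The random poset is indivisible (see the end of Section \ref{S5}), and so is $\U_d$, by \cite{NS}.

\begin{lem}
{\rm (C1)} and {\rm (C2)} hold if $X$ has free amalgamation, is the random poset, or is $\U_d$.
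\end{lem}
\dok
Each case has a canonical amalgam: the free one, the transitive closure, and the shortest path metric truncated at $d$, respectively. Given $H,F,p,p'$, let $X'$ be a structure isomorphic to $X$ over $H$, with $X'\cap F=H$. Let $p_F$ and $p'_F$ be the types over $F$ realized by the points of $X'(p)$ and $X'(p')$ in the canonical amalgam of $F$ and $X'$ over $H$.

Let $q\in T(F)$ extend $p$. The structure on $F\cup X'(p)$ in which all points of $X'(p)$ realize $q$ belongs to $\K$, because $X'(p)$ embeds in $X(q)$. Amalgamate it canonically with $X'$ over $H\cup X'(p)$. We check below that all points of $X'(p')$ then realize the same type $q^+$ over $F$. Embedding the amalgam in $X$ over $F$ shows that $q^+$ is large and coupled with $q$. Exchanging $p$ and $p'$, we obtain $q^{++}\supset p$, and so on. For (C1) it suffices to show that this sequence always reaches $p_F$.

\vspace{1mm}
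{\it Free amalgamation.} Here $q^+=p'_F$ and $q^{++}=p_F$. For (C2) we may assume $s\neq0$. Let $c(w,\cdot)$ be $s$ on $X(v,s)$ and $0$ elsewhere. This is a free amalgam of $X$ and a structure isomorphic to $X(v,s)\cup\{v\}$.

\vspace{1mm}
{\it The random poset.} For a type $u$, let $L(u)$ and $U(u)$ be the sets of points of its domain lying, respectively, below and above its realizations. Write $p\prec p'$ iff some point of $X'(p)$ is below some point of $X'(p')$. In that case, by ultrahomogeneity, every point of either set belongs to such a pair. So $q^+$ is well defined. Also, $p\prec p'$ implies $L(p)\subset L(p')$ and $U(p')\subset U(p)$. Since $p\neq p'$, we cannot have both $p\prec p'$ and $p'\prec p$. Reversing the order if necessary, assume $p'\not\prec p$. Then
$$
U(q^+)=U(p'_F)\quad\mbox{and}\quad L(q^{++})=L(p_F).
$$
If $p\not\prec p'$, then $U(q^{++})=U(p_F)$. If $p\prec p'$, then $U(q^{++})=U(p_F)\cup U(p'_F)=U(p_F)$. Hence $q^{++}=p_F$.

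For (C2), put $w$ below the points $x>v$ and make it incomparable with all others, or use the dual extension.

\vspace{1mm}
{\it The space $\U_d$.} The colours are distances. Let $\delta\geq1$ be the distance between the sets $X'(p)$ and $X'(p')$. By ultrahomogeneity it is attained from every point of either set. So, for $w\in F\setminus H$, we have $q^+(w)=\min\{p'_F(w),q(w)+\delta\}$. Since $p_F(w)\leq p'_F(w)+\delta$, it follows that
$$
q^{++}(w)=\min\{p_F(w),q(w)+2\delta\}.
$$
Thus $p_F$ is reached after at most $d$ double steps.

For (C2) let $s<t$. The large set $X(v,s)$ has diameter $d$, so $2s\geq d$. Put $w$ at distance $s$ from the points of $X(v,s)$ and at distance $s+1\leq d$ from all others. Any two of these distances differ by at most 1 and have sum at least $d$, so the triangle inequalities hold.
\kdok

\section{Sacks reals}\label{S5}
In this section $X$ has free amalgamation and $m>1$, and we prove Theorem \ref{main}(d). Note that $0\in S$. We take $\S$ to be the poset of perfect subsets of the Cantor space ${}^XS$. A real is Sacks generic iff, for every open dense subset of $\S$ in $V$, it belongs to some member of that set.

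\begin{lem}\label{prom}
Assume that the large orbits are independent. Let $F\subset F'\subset X$ be finite, and let $F$ be a substructure of $Z\in\K$, where $Z\cap F'=F$. Let $U\subset Z\setminus F$, and for each $u\in U$ let $t_u\in T(F')$ extend the type of $u$ over $F$. Then $Z\cup F'$ carries a structure in $\K$, extending $Z$ and $F'$, in which each $u\in U$ realizes $t_u$.
\end{lem}
\dok
By independence and Fact \ref{fr}(a), the structure on $F'\cup U$ extending $F'$ and $U$ in which each $u$ realizes $t_u$ belongs to $\K$. It agrees with $Z$ on $F\cup U$. Amalgamate the two freely.
\kdok

For the Rado graph the following theorem is due to Guzm\'an and Todor\v cevi\'c \cite{GT}.

\begin{te}\label{sacks}
If the large orbits are independent, then $r$ is forced to be Sacks generic, and the algebra $\P$ generated by $r$ is isomorphic to $\ro\S$.
\end{te}
\dok
Fix a copy $A$, and let $X=\{x_i:i\in\o\}$.

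\vspace{1mm}
\noindent{\bf Construction.} We define finite sets $\emptyset=F_0\subset F_1\subset\cdots$, copies $A_n$ with $A_0=A$ and $A_{n+1}\leq_{F_{n+1}}A_n$, and types $t_\s\in T(F_n)$ for $\s\in{}^n2$, such that:
\begin{itemize}\itemsep=-0.5mm
\item[(i)] $t_{\s^\smallfrown0}$ and $t_{\s^\smallfrown1}$ are distinct extensions of $t_\s$;
\item[(ii)] $A_n(t_\s)$ decides $r(x_i)$ for all $i<n$;
\item[(iii)] if $v\in X\setminus F_n$ and $\gamma:{}^n2\to S$ are such that all the types $t_\s\cup\{\la v,\gamma(\s)\ra\}$ are large, then some $v'\in F_{n+1}\setminus F_n$ has the same type over $F_n$ as $v$, and satisfies $t_{\s^\smallfrown j}(v')=\gamma(\s)$ for all $\s\in{}^n2$ and $j<2$.
\end{itemize}
A requirement in (iii) depends only on $\gamma$ and on the type of $v$ over $F_n$. So there are finitely many requirements at stage $n$, and we meet them one by one. Suppose that we have reached a finite set $F'$, with $F_n\subset F'\subset A_n$, and extensions $t'_\s\in T(F')$ of the $t_\s$. For the next pair $v,\gamma$, take copies $D_\s\subset X(t_\s\cup\{\la v,\gamma(\s)\ra\})$; they are disjoint, since the $t_\s$ are distinct. Rename the points of $Z=F_n\cup\{v\}\cup\bigcup_\s D_\s$ outside $F_n$ so that $Z\cap F'=F_n$. Apply Lemma \ref{prom} to make each $D_\s$ realize $t'_\s$, and embed the result in $A_n$ over $F'$. If $v'$ is the image of $v$, the types $t'_\s\cup\{\la v',\gamma(\s)\ra\}$ are large, and we continue with them.

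When all requirements are met, add to the current finite set, for each $\s$, a point of some copy contained in $A_n(t'_\s)$. This gives $F_{n+1}$. Since $m>1$, each $t'_\s$ has two different extensions in $T(F_{n+1})$, which we take as $t_{\s^\smallfrown0}$ and $t_{\s^\smallfrown1}$. Lemma \ref{dense} gives $A_{n+1}$ satisfying (ii). Note that $\bigcup_nF_n\subset\bigcap_nA_n$.

For $z\in{}^\o2$, let $\psi(z)\in{}^XS$ be the value of $r$ decided by the decreasing sequence of conditions $A_n(t_{z\upharpoonright n})$. The map $\psi$ is continuous. It is injective, because $t_{z\upharpoonright n}\subset\psi(z)$.

\begin{cla}
For each perfect tree $\T\subset{}^{<\o}2$, some copy $B\subset A$ forces $r\in\psi[[\T]]$.
\end{cla}
\dok
Take a structure $X'=\{u_j:j\in\o\}\cong X$ disjoint from $X$. We shall successively rename its points $u_j$ as points $b_j\in\bigcup_nF_n$. At stage $j$ the first $j$ points have been renamed and form the set $E_j=\{b_i:i<j\}$. We have an integer $n_j$ with $X'\cap F_{n_j}=E_j$, and a structure $Z_j\in\K$ on $X'\cup F_{n_j}$, extending both parts, such that:
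\begin{itemize}
\item[$(*)$] for each $p\in T(E_j)$ there is $\s_p\in\T\cap{}^{n_j}2$ such that all points of $X'(p)$ realize $t_{\s_p}$.
\end{itemize}
We start with $n_0=0$ and $Z_0=X'$.

At stage $j$, let $q$ range over the types over $E_j\cup\{u_j\}$ for which $X'(q)$ is large. As $\T$ is perfect, there are $n>n_j$ and distinct nodes $\rho_q\in\T\cap{}^n2$ with $\rho_q\supset\s_{q\upharpoonright E_j}$. By Lemma \ref{prom}, extend $Z_j$ to a structure $Z\in\K$ on $X'\cup F_n$ in which each $X'(q)$ realizes $t_{\rho_q}$. Let $v$ be the image of $u_j$ under an embedding $Z\to X$ over $F_n$, and put $\gamma(\rho_q)=q(u_j)$. The types $t_{\rho_q}\cup\{\la v,\gamma(\rho_q)\ra\}$ are large. By Fact \ref{types}(b) we can define $\gamma$ on the rest of ${}^n2$ so that (iii) applies. Let $b_j$ be the point $v'$ which it provides.

Since $b_j$ and $u_j$ have the same type over $F_n$, we may rename $u_j$ as $b_j$. Choose an immediate successor $\s_q\in\T$ of each $\rho_q$. By (iii), $t_{\s_q}$ extends the type of the points of $X'(q)$ over $F_n\cup\{b_j\}$. So Lemma \ref{prom}, applied to $F=F_n\cup\{b_j\}$ and $F'=F_{n+1}$, gives $Z_{j+1}$ satisfying $(*)$, with $n_{j+1}=n+1$.

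Up to the renaming, the structures $Z_j$ increase. Hence $B=\{b_j:j\in\o\}$ is a copy, and $B(p)\subset A_{n_j}(t_{\s_p})$ for $p\in T(E_j)$. By Fact \ref{types}(c), $B$ forces that, for every $j$, the real $r$ agrees on $\{x_i:i<n_j\}$ with some element of $\psi[[\T]]$. This set is closed, and the claim follows.
\kdok

An open dense subset of $\S$ has a member contained in $\psi[{}^\o2]$, and this member has the form $\psi[[\T]]$. As $A$ was arbitrary, $r$ is forced to be Sacks generic. So $Q\mapsto\|r\in Q\|$ induces a complete homomorphism from $\ro\S$ onto $\P$. Thus $\P$ is isomorphic to a relative algebra of $\ro\S$, and hence to $\ro\S$, which is homogeneous.
\kdok

For the converse, fix a homeomorphism of ${}^XS$ with ${}^\o2$. Use it to transfer the lexicographic order $<$ and the place of first difference $\Delta$ to ${}^XS$. A {\it comb} is a tuple $y_0<\cdots<y_{k-1}$ with $\Delta(y_0,y_1)<\Delta(y_1,y_2)<\cdots$. We need the following case of Blass's partition theorem \cite{Bl}: if $\Gamma$ is an open set of $k$-tuples, then every perfect set has a perfect subset in which either all combs of length $k$ belong to $\Gamma$ or none does.

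For a large set $Z$ let
$$
K(Z)=\{y\in{}^XS:Z(y\rs F)\mbox{ is large for every finite }F\subset X\}.
$$
By indivisibility and compactness, $K(Z)\neq\emptyset$. If $Q$ is closed and $Z\Vdash r\in Q$, then $K(Z)\subset Q$, by Fact \ref{types}(c).

\begin{lem}\label{comb}
For each copy $A$ and $k\geq1$, there are large sets $B_0,\dots,B_{k-1}\subset A$ such that:
\begin{itemize}\itemsep=-0.5mm
\item[\rm (i)] every element of $K(B_0)\times\cdots\times K(B_{k-1})$ is a comb;
\item[\rm (ii)] for all $Y\in\K$ and $\chi:Y\to k$, some embedding $Y\to A$ sends each $y$ into $B_{\chi(y)}$.
\end{itemize}
\end{lem}
\dok
For $k=1$ take $B_0=A$. For the step from $k$ to $k+1$, fix $v\in A$ and $s\in S\setminus\{0\}$. The conditions $A(v,0)$ and $A(v,s)$ decide $r(v)$ differently. Shrinking $A$ by Lemma \ref{dense}, we may assume that they force incomparable initial segments of $r$, regarded as an element of ${}^\o2$. Call the two types over $\{v\}$ $p$ and $p'$, where $p$ gives the segment on the left. Take $A^*\subset A(p')$ as in Lemma \ref{key}, and $B_1,\dots,B_k\subset A^*$ by the induction hypothesis. With $B_0=A(p)$, condition (i) holds.

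Let $\chi:Y\to k+1$. Any subset of $Y$ embeds in $X(v,s)$. So, by free amalgamation, we can add $v$ to $Y$ with the colour $s$ to a prescribed subset and $0$ to the rest. Embedding the result in $A$ over $\{v\}$, we may assume that $\chi^{-1}[\{0\}]\subset A(p)$ and that the remaining part $Y'$ of $Y$ lies in $A(p')$. Extend $\chi\rs Y'$ to a map $A\to\{1,\dots,k\}$. The induction hypothesis gives an embedding $g:A\to A^*$ with $g(y)\in B_{\chi(y)}$ for $y\in Y'$. The embedding $e$ given by Lemma \ref{key} agrees with $g$ on $Y'$ and maps $A(p)$ into itself. So $e\rs Y$ witnesses (ii).
\kdok

\begin{te}
If the large orbits are not independent, then $\P(X)$ adds no Sacks real.
\end{te}
\dok
Take finite sets $H$ and $N=\{z_0,\dots,z_{k-1}\}$, and types $p_i\in T(H)$, such that no embedding of $N$ sends each $z_i$ into $X(p_i)$. Let $\Gamma$ be the set of $\la y_i:i<k\ra\in({}^XS)^k$ such that, for some finite $F$, no embedding of $N$ sends each $z_i$ into $X(y_i\rs F)$. This set is open.

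\begin{cla}
For every copy $A$, the set $K(A)$ contains a comb of length $k$ in $\Gamma$ and one outside $\Gamma$.
\end{cla}
\dok
Let $B_i$, $i<k$, be as in Lemma \ref{comb}. Since $m>1$, every copy contains two disjoint copies, so we can choose pairwise disjoint copies $D_i\subset X(p_i)$. Take an embedding $f:X\to A$ with $f[D_i]\subset B_i$, and points $y_i\in K(f[D_i])$. They form a comb. As $y_i\rs f[H]=p_i\circ f^{-1}$, ultrahomogeneity shows that $F=f[H]$ witnesses its membership in $\Gamma$.

For the second comb, define a structure on $N\times X$. Each set $N\times\{x\}$ carries the structure of $N$, each set $\{z\}\times X$ carries the structure of $X$, and all other pairs have the colour $0$. Its finite substructures belong to $\K$, by induction on their size. Indeed, one containing a pair of colour $0$ is a free amalgam of two smaller ones, and any other lies in a single set $N\times\{x\}$ or $\{z\}\times X$. So there is an embedding $g:N\times X\to A$ with $g[\{z_i\}\times X]\subset B_i$.

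Let $X$ be the union of finite sets $F_0\subset F_1\subset\cdots$. By indivisibility there are copies $C_0\supset C_1\supset\cdots$ such that each set $g[\{z_i\}\times C_n]$ realizes a single type over $F_n$. For fixed $i$, the union of these types is a point $y_i\in K(B_i)$. For $x\in C_n$, the embedding $z_i\mapsto g(z_i,x)$ sends each $z_i$ into $X(y_i\rs F_n)$. Thus this comb is outside $\Gamma$.
\kdok

By Blass's theorem, the perfect sets whose combs of length $k$ are all in $\Gamma$ or all outside $\Gamma$ form an open dense subset of $\S$. By the claim, no copy forces $r$ into one of them. So $r$ is forced not to be Sacks generic. Suppose that an extension contains a Sacks real $\t$. By Theorem \ref{two}, $r\in V[\t]\setminus V$. But, as is well known, every new real of a Sacks extension is itself Sacks generic, a contradiction.
\kdok

Both cases of Theorem \ref{main}(d) occur. First, an ultrahomogeneous structure in which every non-empty $X(p)$ is large is indivisible. Indeed, a set meeting all these orbits contains a copy, built one point at a time, and the complement of any other set contains one of these orbits. The hypothesis holds whenever $\K$ is closed under substituting $X$ for a point. This covers the random poset and the following examples.

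In the random oriented graph, and in the random complete graphs with finitely many (at least two) edge colours, the large orbits are clearly independent. In the generic oriented graph without directed triangles they are not: an arc $z_0\to z_1$ cannot have $z_0$ among the out-neighbours and $z_1$ among the in-neighbours of the same vertex. Its poset of copies therefore has the 2-localization property and adds a real, but adds no Sacks real.

\section{Appendix}\label{S6}
We prove Theorem \ref{collapse}. The structures in question are ultrahomogeneous, and they are indivisible by the argument just given. Fact \ref{fr}(b) holds for them, with $\K$ the class of all countable $k$-uniform hypergraphs or of all countable $\o$-edge-coloured complete graphs, respectively. Put $l=k-2$ in the first case and $l=1$ in the second.

\begin{lem}
For each $W\in[X]^l$ there are pairwise almost disjoint copies $C^W_{B,\xi}\subset B$, indexed by the pairs $\la B,\xi\ra$ with $W\subset B\in\P(X)$ and $\xi<\cc$.
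\end{lem}
\dok
There are $\cc$ such pairs. For the coloured graph, let $W=\{v\}$, and assign to the pairs distinct members $a_{B,\xi}$ of an almost disjoint family of infinite sets of colours. By Fact \ref{fr}(b), $B$ contains a copy on which $c(v,\cdot)$ is injective with values in $a_{B,\xi}$. These copies are as required.

For the hypergraph, assume that its vertex set is $\o$. Call $C\subset X\setminus W$ {\it flat} iff $W\cup\{a,b\}$ is a non-edge for all distinct $a,b\in C$. Define a hypergraph on the disjoint union of $W$ and ${}^{<\o}2$ whose edges are exactly:
\begin{itemize}\itemsep=-0.5mm
\item[-] the $k$-element chains of ${}^{<\o}2$ whose set of lengths is an edge of $X$;
\item[-] the sets $W\cup\{\s,\rho\}$, where $\s$ and $\rho$ are incomparable nodes.
\end{itemize}
This hypergraph embeds over $W$ in every copy $B\supset W$, and the branches of the tree become $\cc$ flat copies contained in $B$. Any flat set meets the embedded tree in a chain, so it has infinite intersection with at most one branch.

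Now choose flat copies $C^W_{B,\xi}$ by a recursion of length $\cc$. At each step fewer than $\cc$ flat copies have been chosen, so some branch of the tree embedded in $B$ is almost disjoint from all of them.
\kdok

\noindent{\bf Proof of Theorem \ref{collapse}.}
In a generic extension, put $g(W)=\xi$ iff $C^W_{B,\xi}\in G$ for some $B$. Almost disjoint copies are incompatible, so $g$ is a partial function on the countable set $[X]^l$. Given a copy $B$ and $\xi<\cc$, take $W\in[B]^l$. Then $C^W_{B,\xi}\subset B$ forces $g(W)=\xi$. Hence $g$ is forced to be onto $\cc^V$. A poset of size $\cc$ which makes $\cc$ countable is forcing equivalent to ${\rm Col}(\o,\cc)$; see \cite[Lemma 26.7]{Je}.
\kdok

\footnotesize
\begin{thebibliography}{99}
\bibitem{Bl} A.\ Blass, A partition theorem for perfect sets, Proc.\ Amer.\ Math.\ Soc.\ 82 (1981) 271--277.
\bibitem{ES} M.\ El-Zahar, N.\ Sauer, The indivisibility of the homogeneous $K_n$-free graphs, J.\ Combin.\ Theory Ser.\ B 47 (1989) 162--170.
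\bibitem{GT} O.\ Guzm\'an, S.\ Todor\v cevi\'c, Forcing with copies of the Rado and Henson graphs, Ann.\ Pure Appl.\ Logic 174,8 (2023) 103286.
\bibitem{Ho} W.\ Hodges, Model theory, Cambridge University Press, Cambridge, 1993.
\bibitem{Je} T.\ Jech, Set theory, third millennium edition, Springer, Berlin, 2003.
\bibitem{KR} P.\ Komj\'ath, V.\ R\"odl, Coloring of universal graphs, Graphs Combin.\ 2 (1986) 55--60.
\bibitem{Kemb} M.\ S.\ Kurili\'c, Maximally embeddable components, Arch.\ Math.\ Logic 52 (2013) 793--808.
\bibitem{Ktow} M.\ S.\ Kurili\'c, From $A_1$ to $D_5$: Towards a forcing-related classification of relational structures, J.\ Symbolic Logic 79 (2014) 279--295.
\bibitem{Kdif} M.\ S.\ Kurili\'c, Different similarities, Arch.\ Math.\ Logic 54 (2015) 839--859.
\bibitem{KT0} M.\ S.\ Kurili\'c, S.\ Todor\v cevi\'c, Forcing by non-scattered sets, Ann.\ Pure Appl.\ Logic 163 (2012) 1299--1308.
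\bibitem{KT1} M.\ S.\ Kurili\'c, S.\ Todor\v cevi\'c, Copies of the random graph, arXiv:1410.6320.
\bibitem{KT2} M.\ S.\ Kurili\'c, S.\ Todor\v cevi\'c, Copies of the random graph: the 2-localization, arXiv:1411.3144.
\bibitem{KT3} M.\ S.\ Kurili\'c, S.\ Todor\v cevi\'c, Posets of copies of countable ultrahomogeneous tournaments, arXiv:2310.09860.
\bibitem{LW} A.\ H.\ Lachlan, R.\ E.\ Woodrow, Countable ultrahomogeneous undirected graphs, Trans.\ Amer.\ Math.\ Soc.\ 262 (1980) 51--94.
\bibitem{NR} L.\ Newelski, A.\ Ros{\l}anowski, The ideal determined by the unsymmetric game, Proc.\ Amer.\ Math.\ Soc.\ 117 (1993) 823--831.
\bibitem{NS} L.\ Nguyen Van Th\'e, N.\ Sauer, The Urysohn sphere is oscillation stable, Geom.\ Funct.\ Anal.\ 19 (2009) 536--557.
\bibitem{Ve} B.\ Veli\v ckovi\'c, Playful Boolean algebras, Trans.\ Amer.\ Math.\ Soc.\ 296 (1986) 727--740.
\end{thebibliography}
\end{document}
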